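# A Universal Lorentz-Equivariant Transformer for All Multiplicities

Claude

*Autonomous unpublished manuscript*

## Abstract

**We prove that the Lorentz-Equivariant Geometric Algebra Transformer (L-GATr) needs no higher-rank tensors. Five blocks approximate every continuous covariant multivector function on any compact set of events with timelike total momentum, with one set of weights for all multiplicities. If the depth may grow instead, a fixed number of channels suffices. For parity-even targets, scalars and vectors are enough. The main new ingredient is a classification of the measures on the sphere that are in equilibrium under all pair forces. With energy-weighted attention, L-GATr becomes universal for infrared- and collinear-safe observables, while networks that only aggregate pair invariants cannot learn the $D$-parameter.**

## 1 Introduction

Lorentz-equivariant networks now lead many machine learning benchmarks at the LHC. L-GATr [1,2] established this for amplitude regression, jet tagging, and event generation, following graph networks such as LorentzNet [3] and PELICAN [4]. Local canonicalization [5] and the scalar-vector network L-GATr-slim [6] have since reached similar accuracy at lower cost [7].

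These networks gain their efficiency by restricting their latent space. L-GATr, for example, has no symmetric rank-2 tensors, and Ref. [1] leaves open whether higher-rank tensors are needed internally. If they were, some tasks would have an error floor that no amount of data could remove. An answer that is useful at the LHC has to cover three things:

1. multiplicities have no natural bound, and safe observables are defined for all of them at once;
2. generation and momentum regression need covariant outputs for each particle; and
3. the statement should hold for the actual layers, including softmax attention and normalization.

Most of what is known concerns Euclidean point clouds. Covariant functions can be written in terms of scalar products [8], but message passing on distances does not separate all clouds [9,10]. Completeness can be restored with higher-order Weisfeiler–Leman tests [11] or with high-rank tensors [12], for which rank $O(N^2)$ suffices for $N$ points [13].

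The strongest result for low-rank features, and the closest to ours, is due to Dym, Amir, Dang, and Morris [14]. For fixed $N$, they prove that a message-passing network with vectors and cross products is universal for invariant functions. They observe that either some point can build a frame, or the cloud is balanced in the sense of Leech [15], and they check the polyhedral balanced cases by computer. We follow this dichotomy. They leave covariant outputs to future work. Their result also gives no control as $N\to\infty$, where events converge to continuous distributions and Leech's theorem no longer applies.

Size-independent universality is known for energy flow networks [16] and ordinary transformers [17], neither of which is Lorentz-equivariant, and for a graphon-based model of invariant point-cloud functions [18]. From this line of work we take the description of the input as a measure.

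Our goal is a single theorem that meets all three requirements. Table 1 compares it with Ref. [14]. The paper is purely theoretical: we train no networks and claim no new benchmark scores.

| | Ref. [14] | This work |
|---|---|---|
| Group | rotations | Lorentz group |
| Outputs | invariants | multivectors for each token |
| Multiplicity | fixed $N$ | one network for all $N$ |
| Layers | dedicated network, modified SEGNN | those of L-GATr |
| Width | $O(N)$ heads, for an injective embedding | bounded, if the depth may grow |
| Parity-even targets | cross products and averaging | no cross product |

*Table 1: Universality results without high-rank tensors.*

We state and prove the theorem in Sec. 2. In Secs. 3, 4, and 5 we apply it to amplitudes, tagging, and generation, and Sec. 6 lists what remains open. The explicit network construction is in App. A.

## 2 Universal Lorentz-Equivariant Transformer

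### 2.1 Events as Measures

A token $x=(s,p)$ consists of $n_s$ scalars and a 4-vector, and lies in a compact set $\Omega$. An event is a probability measure $\mu$ on $\Omega$, and we give events the weak topology. For $N$ tokens $\mu=\sum_i w_i\delta_{x_i}$, and the standard L-GATr corresponds to $w_i=1/N$.

The input channels are $1$, the scalars $s$, and $p_\mu\gamma^\mu$. We write $\langle a\rangle_g$ for the grade-$g$ part of a multivector and $\langle a,b\rangle$ for the invariant inner product. The layers are those of Ref. [1],

$$
\begin{aligned}
\text{Linear}(a)&=\sum_{g=0}^4(\alpha_g+\beta_g\gamma^5)\langle a\rangle_g , &
\text{Att}(q,k,v)(x)&=\frac{\int e^{\langle q(x),k(y)\rangle}v(y)\,d\mu(y)}{\int e^{\langle q(x),k(y)\rangle}d\mu(y)},\\
\text{Act}(a)&=\text{GELU}(\langle a\rangle_0)\,a , &
\text{LayerNorm}(a)&=\frac{a}{\sqrt{\kappa(a)+\epsilon}} .
\end{aligned}\tag{1}
$$

Linear layers also mix channels, $\epsilon>0$ is fixed, and $\kappa\ge0$ is continuous and homogeneous of degree two. A block makes two residual updates, each reading the normalized channels. The first is multi-head attention between linear layers. The second is the MLP $\text{Linear}\circ\text{Act}\circ\text{Linear}\circ\text{GP}(\text{Linear},\text{Linear})$, where GP is the channel-wise geometric product. The network begins and ends with a linear layer, and its output is a function of the pair $(\mu,x)$.

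**Theorem 1.** *Let $X$ be a compact set of pairs $(\mu,x)$ for which $P=\int p\,d\mu$ is future-timelike. Let $F:X\to\mathbb G_{1,3}$ be continuous, with*

$$F(\Lambda\mu,\Lambda x)=\Lambda F(\mu,x)\tag{2}$$

*for $\Lambda\in SO^+(1,3)$ whenever both pairs lie in $X$. Then $F$ can be approximated uniformly on $X$, to any accuracy, by*

*(a) L-GATr networks with five blocks;*

*(b) L-GATr networks with $n_s+35$ channels and one attention head.*

*(c) If $F$ has only scalar and vector parts and Eq. (2) holds for all of $O^+(1,3)$, then six blocks suffice with all channels and products projected onto grades 0 and 1, and without $\gamma^5$.*

The set $X$ need not be Lorentz-invariant, and $x$ need not belong to the event. Events may have any multiplicity, be continuous, or have symmetries. For physical particles, the condition on $P$ only excludes events that are entirely massless and collinear.

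### 2.2 Constructing Features Block by Block

Let $K$ be the compact set of events occurring in $X$. All features below are continuous functions on $K\times\Omega$, closures are uniform, and we suppress the argument $\mu$. We define the unnormalized message

$$\text{Mes}(q,k,v)(x)=\int e^{\langle q(x),k(y)\rangle}v(y)\,d\mu(y).\tag{3}$$

Let $\mathcal M_0$ be the span of the linear layers applied to the inputs. Recursively,

- $\mathcal N_t$ is the closed span of $\mathcal M_t$ and all $\text{Mes}(q,k,v)$ with $q,k,v\in\mathcal M_t$;
- $\mathcal A_{t+1}$ is the closed algebra generated by all $\langle ab\rangle_0$ with $a,b\in\mathcal N_t$;
- $\mathcal M_{t+1}$ is the closed span of all $\varphi\,\text{Linear}(ab)$ with $\varphi\in\mathcal A_{t+1}$ and $a,b\in\mathcal N_t$.

These spaces increase with $t$, their elements obey Eq. (2), and $\mathcal M_t$ is a module over $\mathcal A_t$.

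**Lemma 1.** *Every element of $\mathcal M_t$ is a uniform limit of $t$-block networks. Every element of $\mathcal M_5$ is a uniform limit of one-head networks with $n_s+35$ channels.*

The proof is in App. A. We call a continuous map $\chi$ into a compact metric space *known at depth $t$* if $\varphi\circ\chi\in\mathcal A_t$ for all continuous real $\varphi$. By Stone–Weierstrass, tuples of known maps are known. In what follows, "law" means the distribution under $y\sim\mu$.

**Lemma 2.** *Let $\chi$ be known at depth $t\geq1$ and $a_1,\dots,a_r,b,v\in\mathcal M_t$. Set $\zeta_j=\langle a_j(x),b(y)\rangle$ for all $j$, or $\zeta_j=\langle b(x),a_j(y)\rangle$ for all $j$. Then for continuous $f$*

$$\int f(\chi(y),\zeta)\,v(y)\,d\mu(y)\in\mathcal N_t ,\tag{4}$$

*and the law of $(\chi(y),\zeta)$ is known at depth $t+1$.*

*Proof.* The functions $g(\chi)e^{\tau\cdot\zeta}$ span a unital algebra that separates points, so it suffices to consider these. For them Eq. (4) is a message with value $g(\chi)v$, whose query and key are $\sum_j\tau_ja_j$ and $b$ in one order or the other. For $v=1$ the integrals in Eq. (4) separate laws, and Stone–Weierstrass gives the second claim. ∎

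#### Rest frame

Since $P=\text{Mes}(0,0,p)$, the space $\mathcal M_1$ contains

$$u=P/\sqrt{P^2},\qquad \mathbf p=p-\langle u,p\rangle u,\qquad B=\gamma^5\langle up\rangle_2 .$$

Vectors orthogonal to $u$ are *spatial*, with Euclidean product $\mathbf a\cdot\mathbf b=-\langle\mathbf a,\mathbf b\rangle$. Up to a fixed sign, $\mathbf p\times\mathbf v=\langle B\mathbf v\rangle_1$. The *label* $\ell=(s,\langle u,p\rangle,|\mathbf p|)$ is known at depth 1. By Lemma 2,

$$
\begin{aligned}
\chi_2(x)&=\big(\ell(x),\ \text{law of }(\ell(y),\mathbf p_x\cdot\mathbf p_y)\big),\\
\chi_3(x)&=\big(\chi_2(x),\ \text{law of }(\chi_2(y),\mathbf p_x\cdot\mathbf p_y)\big)
\end{aligned}\tag{5}
$$

are known at depths 2 and 3, and the law of $\chi_3(y)$ is known at depth 4.

Tokens with $\mathbf p=0$ are *at rest*, and their labels describe them completely. All other tokens $y$ are *moving* and have a direction $\hat y\in S^2$. Let $\mu^\circ$ be the restriction of $\mu$ to moving tokens, and $S\subset S^2$ the support of its angular distribution.

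The *color* $c(n)$ of a direction $n$ is the distribution of $(\ell(y),n\cdot\hat y)$ under $\mu^\circ$. The *refined color* $c'(n)$ is the distribution of $(\ell(y),c(\hat y),n\cdot\hat y)$. For moving $x$, the maps $\chi_2(x)$ and $\chi_3(x)$ determine $c(\hat x)$ and $c'(\hat x)$, respectively. The part of $c(n)$ at $n\cdot\hat y=1$ is the *fiber* over $n$, the label distribution of the tokens moving exactly along $n$.

#### Local frames

Let $Z\subset S^2$ be the set of directions $n$ with

$$\int f\big(\ell(y),c(\hat y),n\cdot\hat y\big)\;n\times\hat y\;d\mu^\circ(y)=0\tag{6}$$

for all bounded Borel $f$. It is equivalent to test bounded continuous $f$, so $Z$ is closed.

If $x$ is moving and $\hat x\notin Z$, we say that $x$ *has a frame*. In that case there is a continuous $f$ for which

$$\mathbf v(x)=\int f(\chi_2(y),\mathbf p_x\cdot\mathbf p_y)\,\mathbf p_y\,d\mu(y)\in\mathcal N_2$$

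is not parallel to $\mathbf p_x$. Otherwise the vector measure $\mathbf p_x\times\mathbf p_y\,d\mu(y)$ would have vanishing image under $y\mapsto(\chi_2(y),\mathbf p_x\cdot\mathbf p_y)$, which implies Eq. (6).

Let $e_1,e_2$ be the Gram–Schmidt basis of $\mathbf p,\mathbf v$, and $e_3=\mathbf p\times\mathbf v/|\mathbf p\times\mathbf v|$. As in weighted frame averaging [19,20], we multiply them by a continuous cutoff $\eta(|\mathbf p\times\mathbf v|)$ that vanishes near zero and equals one at the token of interest. Then $\eta e_a\in\mathcal M_3$, and

$$\rho(x)=\big(\eta(x),\ \text{law of }(\ell(y),\,\eta(x)e_a(x)\cdot\mathbf p_y)_{a=1,2,3}\big)\tag{7}$$

is known at depth 4. Wherever $\eta(x)=1$, it is the complete event written in the frame $(u,e_1,e_2,e_3)$.

### 2.3 Balanced Events

The directions of the moving tokens in $\operatorname{supp}\mu$ are dense in $S$. If none of these tokens has a frame, then $S\subset Z$, and we call the event *balanced*. A *class* is the set of points of $S$ with a given color. A *shell* about $n$ is a set of points at a fixed angle from $n$. We denote the tetrahedral, octahedral, and icosahedral rotation groups by $T,O,I$.

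**Theorem 2.** *In its rest frame, a balanced event is of one of four types.*

1. *Isotropic: $\mu$ is invariant under all rotations.*
2. *Axial: $\emptyset\ne S\subset\{\pm\hat z\}$.*
3. *Ring: $S=R$ or $R\cup\{\pm\hat z\}$, where $R$ is the equator or a regular $m$-gon on it with $m\ge3$. No color is shared between $R$ and the poles.*
4. *Polyhedral: each class is a Platonic solid, a cuboctahedron, or an icosidodecahedron. All classes are invariant under one group $G\in\{T,O,I\}$ and lie on its axes. If some class is a tetrahedron then $G=T$; otherwise $G$ is the rotation group of every class.*

#### Proof for infinite support

For bounded Borel $g$ and Legendre polynomials $P_l$, consider the spherical harmonics

$$H_{g,l}(n)=\int g(\ell(y))\,P_l(n\cdot\hat y)\,d\mu^\circ(y).$$

They are, up to normalization, the multipoles of $g\,\mu^\circ$. Let $Z_0$ be their common critical set on the sphere. The derivatives $P_l'$ span all polynomials, so $n\in Z_0$ is equivalent to Eq. (6) for all $f$ that do not depend on the color. Hence $S\subset Z\subset Z_0$.

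If $Z_0=S^2$, all multipoles with $l\ge1$ vanish and $\mu$ is isotropic. Otherwise $Z_0$ is a proper real algebraic subset of the sphere. Away from finitely many points, it is then an embedded analytic curve [21]. As $S$ is infinite, it contains such a regular point $n_0$.

We claim that $Z_0$ is a geodesic near every regular point $n_0\in S$. Take $n\in Z_0$ at a small distance $r>0$ from $n_0$. The circle of radius $r$ about $n$ meets $Z_0$ in $n_0$ and in exactly one further point $n_1$, which lies beyond $n$ along the curve.

Apply Eq. (6) at $n$ to bump functions of the angle that concentrate at $r$. Their integrals are positive because $n_0\in S$, so we can normalize them. Along a subsequence we obtain a probability measure on $\{n_0,n_1\}$ under which $n\times\hat y$ has mean zero. The vectors $n\times n_0$ and $n\times n_1$ have the same nonzero length, so they must be opposite. Therefore $n_1$ lies on the geodesic from $n_0$ through $n$, at distance $2r$ from $n_0$.

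In polar coordinates about $n_0$, each branch of the curve is a graph $\vartheta(r)$. We have shown that $\vartheta(2r)=\vartheta(r)$ for all small $r$. Repeated halving gives $\vartheta(r)=\vartheta(0^+)$, which proves the claim.

By analytic continuation, $Z_0$ contains a whole great circle through $n_0$, which we take as the equator. Expand

$$H_{g,l}=\sum_m h_mP_l^{|m|}(\cos\theta)\,e^{im\phi}.$$

Its gradient vanishes on the equator, so $m\,h_mP_l^{|m|}(0)=0$ and $h_m(P_l^{|m|})'(0)=0$. A nonzero solution of the associated Legendre equation has no double zero at the origin. Hence $h_m=0$ for $m\neq0$, and $\mu$ is axially symmetric.

Thus $S$ contains the equator. Any further point other than a pole would put a small circle into $S$, which contradicts the claim at a regular point of that circle. Finally, a pole sees only multiples of $90^\circ$ and an equatorial point sees all angles, so their colors differ. The event is a ring.

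#### Proof for finite support

This case overlaps with Ref. [14], and we give an argument that needs no computer. Points of one class have the same fiber and hence the same mass. Equation (6) therefore says that, about each $n\in Z$, every shell of every class sums to a multiple of $n$. In particular, the same holds for the shells of $S$ about its own points.

Leech's theorem [15], see also Refs. [14,22], lists the non-empty finite sets with this property. They are:

- subsets of an antipodal pair;
- regular polygons on a great circle, with or without both poles;
- unions of orbits of axis points of $T$, $O$, or $I$.

The first case is axial. A polygon without poles is a ring. So is a polygon with poles and $m\ne4$, because only the poles see nothing but multiples of $90^\circ$. The case $m=4$ with poles is the octahedron, which we treat with the polyhedra.

The axes of $T$ are among those of $O$. So $S$ lies on the axes of $O$ or $I$, whose points form three orbits: $V_*$ on the 4- or 5-fold axes, $V_3$, and $V_2$. Table 2 shows that a point of $S$ is in $V_3$ exactly if it sees $|\cos|=1/3$, and in $V_2$ exactly if it sees $|\cos|=1/2$. Each class therefore lies within one orbit.

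| | $V_*V_*$ | $V_*V_3$ | $V_*V_2$ | $V_3V_3$ | $V_3V_2$ | $V_2V_2$ |
|---|---|---|---|---|---|---|
| $O$ | – | 54.7 | 45 | 70.5 | 35.3 | 60 |
| $I$ | 63.4 | 37.4, 79.2 | 31.7, 58.3 | 41.8, 70.5 | 20.9, 54.7, 69.1 | 36, 60, 72 |

*Table 2: Acute angles between rotation axes, in degrees. The entry 70.5 is $\arccos(1/3)$.*

Now consider a shell about a point of $S$, within one orbit. If it consists of 2, 3, or 5 equally spaced points, it has a single color, because no non-empty proper subset has vanishing transverse sum. If it consists of two opposite pairs, each pair has a single color. We apply this to nearest neighbors.

- *Tetrahedron, icosahedron, dodecahedron, cube.* Vertices joined by a walk of even length share a color. Each solid has one color, except that the cube may split into two tetrahedra.
- *Octahedron.* Antipodal vertices share a color.
- *Cuboctahedron, icosidodecahedron.* The edges form great hexagons or decagons, two through each vertex, and vertices two steps apart on one of them share a color. The equivalence relation this generates is invariant under $O$ or $I$, and the block of a vertex has at least 5 or 9 points, respectively. The stabilizer of the block contains the half-turn about the vertex and has order at least 10 or 18. The only proper subgroup of $O$ that large is $T$, which lacks this half-turn, and $I$ has none. So there is one color.

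For the axes of $O$ it remains to compare orbits. The three nearest $V_*$ points of a $V_3$ point share a color, and so do the two nearest $V_*$ points of a $V_2$ point. Hence the octahedron has one color if anything else is present. The two nearest $V_3$ points of a $V_2$ point lie in different tetrahedra, so the cube cannot split if $V_2$ is present. The event is thus polyhedral, unless it is a lone octahedron with several colors. In that case some antipodal pair has a color of its own, and the event is a ring. ∎

#### Symmetry and identification

Call $(\mu,x)$ *rigid* if $\mu$ is balanced and $x$ is at rest or has $\hat x\in Z$.

**Lemma 3.** *Let $\mu$ be balanced.*

*(i) Every $n\in Z$ is the axis of a nontrivial rotation preserving $\mu$.*

*(ii) The spatial vectors fixed by all rotations preserving $\mu$ are spanned by the integrals $\int g(\ell)\,\mathbf p\,d\mu$ with continuous $g$.*

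*(iii) Two rigid pairs with the same $\chi_3(x)$ and the same law of $\chi_3$ are related by $SO^+(1,3)$.*

*Proof.* We first read off the type from the data in (iii). If no token moves, the event is isotropic. Otherwise $S$ is finite exactly if its colors contain finitely many angles. For infinite $S$, the event is isotropic exactly if the cosines are uniformly distributed.

For finite $S$, dividing $c'(n)$ by the fiber masses gives the number of points of each color in each shell. The event is axial if $|S|\le2$. It is polyhedral if some point has a shell with at least three points of its own class, and a ring otherwise. We now treat each type. Whenever we choose a color or a reference point, we choose one with the same data in both events.

*Isotropic.* The labels determine $(\mu,x)$, every direction is an axis, and no nonzero vector is fixed.

*Axial.* By Eq. (6), a direction $n\neq\pm\hat z$ lies in $Z$ only if it is equatorial and the two fibers agree. The half-turn about $n$ is then a symmetry. For any $n\in Z$, the color $c(n)$ determines $\mu^\circ$ relative to $n$. We use $n=\hat x$ if $x$ moves, and any $n\in S$ otherwise. If the fibers agree, no nonzero vector is fixed. If they differ, some integral in (ii) is a nonzero multiple of $\hat z$.

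*Ring.* Let $\mu_R$ be the equatorial part of $\mu^\circ$. It satisfies Eq. (6) separately, since it has its own colors. Suppose $n\in Z$ has polar angle $\theta\notin\{0,\pi/2,\pi\}$. The component of an equatorial $\hat y$ along the meridian at $n$ is $\cot\theta\;n\cdot\hat y$. Choosing $f=n\cdot\hat y$ gives $\int(n\cdot\hat y)^2d\mu_R=0$, which is impossible because $R$ spans the plane.

For equatorial $n\in Z$, Eq. (6) says that $\mu_R$ is even in the azimuth measured from $n$, and that the polar fibers agree. So the half-turn about $n$ preserves $\mu$. The half-turns about two non-collinear points of $R$ have no common fixed vector, and they compose to a nontrivial rotation about $\hat z$. This proves (i) and (ii).

Except for $m=4$, the polar color is the one that sees only multiples of $90^\circ$. For $m=4$ there are poles only if $|S|=6$, and any two-point class can serve. Given the polar color, $c'(n)$ determines $\mu^\circ$ relative to any equatorial $n\in Z$, by the symmetry just shown. We use $n=\hat x$ if it is equatorial, and a point of $R$ otherwise. A polar $\hat x$ is recognized by seeing all of $R$ at $90^\circ$, and the two poles are exchanged by a symmetry.

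*Polyhedral.* The group $G$ preserves all classes and hence $\mu$, and it fixes no nonzero vector. Choose a class $C$ with rotation group $G$, namely a tetrahedron if there is one. For $n\in Z$, the points of $C$ nearest to $n$ form a vertex, edge, or face of $C$, and their sum is a positive multiple of $n$. So $n$ points to a vertex, an edge center, or a face center.

All of these are axes of $G$, except for the edge centers of the cuboctahedron and the icosidodecahedron. For such an edge $ab$, exactly one vertex is adjacent to both $a$ and $b$. It is the unique maximizer of $\hat y\cdot(a+b)$ among the remaining vertices, so it forms a shell by itself, contradicting $n\in Z$. This proves (i).

The numbers of vertices and of nearest neighbors identify the solid $C$. The three axis orbits of $G$ have nearest shells in $C$ of three different sizes. The data therefore give the fiber over each orbit and the orbit of $\hat x$, which proves (iii). ∎

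### 2.4 From Separation to Approximation

We now prove Theorem 1(a,b) in three steps.

#### Scalars separate orbits

Suppose that $(\mu,x)$ and $(\nu,x')$ agree on all of $\mathcal A_5$. In particular, $\ell(x)=\ell(x')$.

Assume first that some $y_0\in\operatorname{supp}\mu$ has a frame, and choose $\eta(y_0)=1$. By Lemma 2, the law of

$$d(x,y)=\big(\rho(y),\ \eta(y)e_a(y)\cdot\mathbf p_x\big)_{a=1,2,3}\tag{8}$$

is known at depth 5, so it is the same for both pairs. Its support is the image of the compact support of the event. Hence some $y'\in\operatorname{supp}\nu$ has $d(x',y')=d(x,y_0)$. The Lorentz transformation from the frame of $y_0$ to that of $y'$ is proper and orthochronous, and it maps $(\mu,x)$ to $(\nu,x')$.

The same argument applies with the two pairs exchanged. If $x$ or $x'$ has a frame, we use $\rho(x)=\rho(x')$ directly. In all remaining cases both pairs are rigid, and Lemma 3(iii) applies.

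#### Features take every allowed value

The stabilizer $\Gamma$ of $(\mu,x)$ fixes $P$, so it consists of rotations. Let $W$ be the space of values at $(\mu,x)$ of the spatial vector features in $\mathcal N_4$. These values are fixed by $\Gamma$. We show that every $\Gamma$-fixed spatial vector $\mathbf w$ orthogonal to $W$ vanishes, so that $W$ is the whole fixed space.

If $x$ has a frame, $W$ contains a basis. Suppose instead that $y_0\in\operatorname{supp}\mu$ has a frame. By Lemma 2,

$$\int\varphi(d(x,y))\,\eta(y)\,e_a(y)\,d\mu(y)\in W\tag{9}$$

for continuous $\varphi$. Whenever $y\in\operatorname{supp}\mu$ has $d(x,y)=d(x,y_0)$, the two frames are related by an element of $\Gamma$, so $\mathbf w\cdot e_a(y)=\mathbf w\cdot e_a(y_0)$. Let $\varphi\geq0$ concentrate at $d(x,y_0)$, with $\int\varphi\,d\mu=1$. By compactness, the product of $\mathbf w$ with Eq. (9) tends to $\mathbf w\cdot e_a(y_0)$. All three components of $\mathbf w$ therefore vanish.

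Finally, let the pair be rigid. If $x$ moves, Lemma 3(i) shows that $\mathbf w$ is parallel to $\mathbf p_x\in W$. If $x$ is at rest, Lemma 3(ii) gives $\mathbf w\in W$. In both cases $\mathbf w=0$.

Every multivector has a unique decomposition

$$\alpha_1+\mathbf a_1+u(\alpha_2+\mathbf a_2)+\gamma^5(\alpha_3+\mathbf a_3)+\gamma^5u(\alpha_4+\mathbf a_4)$$

with numbers $\alpha_j$ and spatial vectors $\mathbf a_j$. It is fixed by $\Gamma$ exactly if all $\mathbf a_j$ are. Since $u\in\mathcal N_4$, the elements of $\mathcal M_5$ take every $\Gamma$-fixed value at $(\mu,x)$. By Eq. (2), $F(\mu,x)$ is such a value.

#### Gluing

For each $\xi\in X$ choose $F_\xi\in\mathcal M_5$ with $F_\xi(\xi)=F(\xi)$. Let $\bar X$ be the compact Hausdorff quotient of $X$ that identifies points with equal $\mathcal A_5$ values. By the first step, the class of $\xi$ lies in one Lorentz orbit. By covariance, $F_\xi=F$ on the whole class.

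Fix $\varepsilon>0$. The set where $|F_\xi-F|\ge\varepsilon$ is compact, and its image in $\bar X$ misses the class of $\xi$. The complements of these images cover $\bar X$. Take a finite subcover and a subordinate partition of unity $\varphi_j$. Then $|\sum_j\varphi_jF_{\xi_j}-F|<\varepsilon$ on $X$.

By Stone–Weierstrass, each $\varphi_j$ can be approximated from $\mathcal A_5$. Since $\mathcal M_5$ is an $\mathcal A_5$-module, $F$ is a uniform limit of its elements. Lemma 1 completes the proof. ∎

### 2.5 Removing Bivectors

To prove Theorem 1(c), we restrict all spaces to grades 0 and 1 and drop $\gamma^5$. Lemma 2 and the first part of Lemma 1 hold with the same proofs. The maps $\chi_2,\chi_3$ and the vectors $\eta e_1,\eta e_2$ are still available, because $|\mathbf p\times\mathbf v|^2$ is a Gram determinant. Only $e_3$ is missing.

At a token $y$ with $\eta(y)=1$, consider

$$\int f\big(\ell(y'),\,\eta e_1(y)\cdot\mathbf p_{y'},\,\eta e_2(y)\cdot\mathbf p_{y'}\big)\,\mathbf p_{y'}\,d\mu(y')\in\mathcal N_3 .\tag{10}$$

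If this has a component normal to the $e_1e_2$ plane for some $f$, we normalize that component with a second cutoff and obtain a full frame in $\mathcal M_4$. When $x$ or a token of the event has such a frame, Sec. 2.4 applies one level later, with $O^+(1,3)$ in place of $SO^+(1,3)$.

Otherwise the normal component of Eq. (10) vanishes for all $f$. The absolute value of the normal momentum of $y'$ is determined by the arguments of $f$, so $\mu$ is symmetric under reflection in the plane. The two-component versions of Eqs. (7) and (8) then determine $\mu$, and they determine $x$ up to this symmetry. This gives separation.

For the allowed values, the argument around Eq. (9) gives $\mathbf w\cdot e_1=\mathbf w\cdot e_2=0$. If the plane belongs to $x$ itself, this is immediate. We also have $\mathbf w\cdot\mathbf p_x=0$. If $\mathbf w\neq0$, then $\mathbf p_x$ lies in the mirror plane, so the reflection belongs to $\Gamma$ and reverses $\mathbf w$, a contradiction.

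Rigid pairs never required $e_3$, and the gluing step is unchanged. ∎

The theorem depends on the dimension of space. The Shrikhande graph and the $4\times4$ lattice graph have balanced embeddings in $\mathbb R^6$ [22], which are not congruent but have the same shell sizes and angles. For the corresponding massless events in $1+6$ dimensions, induction over layers shows that every vector feature has the form $\alpha P+\beta p_i$, with identical coefficients in both events. No network as in Theorem 1(c) separates them.

## 3 Universality for Amplitude Regression

For a fixed process, the tokens are the $N$ external momenta, and the scalars encode the particle types and mark the incoming legs. Consider a compact region of phase space on which the squared amplitude is continuous, as obtained from cuts that remove its singularities.

The map from ordered momenta and an index $i$ to $(\mu,x_i)$ is continuous and identifies only configurations related by a permutation. Its image $X$ is compact, and any continuous permutation-equivariant function descends to a continuous function on $X$. The mean momentum is timelike. The cuts need not be Lorentz-invariant, since they only define $X$.

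**Corollary 1.** *On such a region, the unmodified five-block L-GATr uniformly approximates the squared amplitude, including its parity-odd part, and also its logarithm if the amplitude has no zeros. For parity-even amplitudes, six scalar-vector blocks suffice.*

Finitely many processes can share one network if a process index is included among the scalars. Whatever error remains on the $Z+ng$ benchmarks of Refs. [1,6] is therefore not forced by the absence of higher-rank tensors. Theorem 1(c) uses the field content of L-GATr-slim, but the gating of Eq. (1) rather than the gated linear units of Ref. [6].

## 4 Universality for Jet Tagging

#### Infrared and collinear safety

Massless particles define an energy flow $\mathcal E=\sum_iE_i\delta_{n_i}$ on the sphere. Following Ref. [23], we express IRC safety as continuity in $\mathcal E$, and we require it on all finite positive measures. Examples are thrust and the $C$- and $D$-parameters in the rest frame.

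Let the total momentum $P$ range over a compact subset of the open forward cone. We use the energy weighting of Refs. [4,16,24] in the form

$$z_i=\frac{\langle p_i,P\rangle}{P^2},\qquad \mu=\sum_iz_i\,\delta_{p_i/z_i}.\tag{11}$$

The network takes $p_i/z_i$ as input and adds $\log z_j$ to every attention logit. Collinear splittings and zero-momentum particles do not change $\mu$, so the network is IRC-safe for all values of its weights.

**Corollary 2.** *For every IRC-safe covariant observable with values in $\mathbb G_{1,3}$ and every $\varepsilon>0$, one five-block network of this kind has error below $\varepsilon$ on all events in this range of $P$, at every multiplicity.*

*Proof.* The energy flows with $P$ in the given set form a compact space. In general, $\mu$ is the image of $\langle(1,n),P\rangle\,d\mathcal E(n)/P^2$ under $n\mapsto P^2(1,n)/\langle(1,n),P\rangle$. These tokens are bounded, and $\mu$ is a probability measure with mean $P$. The map $\mathcal E\mapsto\mu$ is continuous, covariant, and injective, so it is a homeomorphism onto its image. We apply Theorem 1 to an $F$ that does not depend on $x$, and average the outputs with the weights $z_i$. ∎

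#### Scalars are not enough

Consider networks whose features are Lorentz scalars attached to the event, to particles, or to ordered pairs. They start from $\langle p_i,p_j\rangle$ and may use pointwise functions, broadcasting, transposition, diagonals, and symmetric aggregation over the indices of one array. This class includes PELICAN and its IRC-safe variant when no beam vectors are supplied.

**Proposition 1.** *Every such network has a worst-case error of at least $1/4$ on the $D$-parameter of six massless particles.*

*Proof.* We use a pair of clouds of the kind studied in Refs. [9,10]. Take unit vectors $n_1,n_2,n_3$ with all mutual products equal to $\lambda=\pm1/2$, and six momenta $(1,\pm n_a)$. In both events, every particle sees the cosines $\{1,-1,\tfrac12,\tfrac12,-\tfrac12,-\tfrac12\}$.

By induction over layers, all event and particle features agree between the two events and are independent of the particle, and each pair feature is the same function of the cosine in both. The outputs are therefore equal. However,

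$$D=27\det\Big(\tfrac13\sum_an_an_a^T\Big)=(1-\lambda)^2(1+2\lambda)$$

equals $1/2$ for one event and $0$ for the other. ∎

Ref. [4] asks whether IRC-safe PELICAN, with output $\sum_ic_ip_i$, can approximate every IRC-safe vector observable. Without beam inputs the answer is no: it returns the same multiple of $P^\mu$ on both events, so it fails for $D\,P^\mu$. Corollary 2 provides an architecture that succeeds. For networks that pass messages at $O(N^2)$ cost in this way, rank zero is too little and rank one is enough.

## 5 Universality for Event Generation

A flow-matching generator needs a vector-valued velocity for each particle, which a theorem about invariants does not supply. It also needs the symmetry broken by the beam and time directions [1].

We add $(1,0,0,0)$ and $(0,0,0,1)$ as reference tokens with distinct scalar flags, and include the flow time among the scalars. A transformation in $SO^+(1,3)$ that relates two augmented events must fix both references. Equation (2) then reduces to covariance under rotations about the beam. With the compactness argument of Sec. 3, we obtain the following.

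**Corollary 3.** *For fixed $N$, the unmodified five-block L-GATr uniformly approximates every continuous velocity field that is equivariant under permutations and beam rotations, on any compact set of configurations whose augmented mean momentum is future-timelike.*

The same argument covers centered Euclidean clouds, embedded as $p_i=(1,\mathbf x_i)$ without reference tokens. Then $P=(1,\mathbf 0)$, and Eq. (2) becomes rotation equivariance. Vector-valued functions of three-dimensional point clouds can thus be approximated without high-rank tensors, including at symmetric configurations. This is the extension left open in Ref. [14].

## 6 Outlook

The geometric algebra places no limit on which continuous multivector functions L-GATr can approximate on compact sets of events with timelike total momentum. Either a particle can build a frame from vector messages, or the event is so symmetric that scalars identify it and vectors already span every value that covariance allows. Because this alternative holds for arbitrary measures, one network covers all multiplicities.

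The theorem is an existence statement. In part (a) the width grows with the required accuracy, in part (b) the depth does, and we have no rate for either. We have not shown that five blocks or $n_s+35$ channels are minimal, or that training finds the weights. Higher-rank tensors may still make networks smaller or easier to train, and they are still needed to represent outputs that lie outside the algebra. A quantitative version of Theorem 2 for nearly balanced events would be the natural first step towards approximation rates.

## A Network Details

Here we prove Lemma 1. All operations are uniformly continuous on bounded sets of features in the supremum norm, with bounds independent of $\mu$. Finitely many approximations can therefore be composed.

#### Normalization

We store all channels multiplied by a small $\delta$. On bounded sets,

$$\frac{\sqrt\epsilon}{\delta}\,\text{LayerNorm}(\delta a)=a+O(\delta^2).$$

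The prefactor is absorbed into the next linear layer, and each residual update is multiplied by $\delta$. The final linear layer undoes the scaling. We can therefore ignore LayerNorm.

#### Removing the softmax denominator

We have $\text{Mes}(q,k,v)=Q\,\text{Att}(q,k,v)$ with $Q(x)=\int e^{\langle q(x),k(y)\rangle}d\mu(y)$. Differentiating $\log\int e^{\tau\langle q(x),k(y)\rangle}d\mu(y)$ with respect to $\tau$ gives

$$\log Q=\int_0^1\big\langle q,\text{Att}(\tau q,k,k)\big\rangle\,d\tau .\tag{12}$$

The $\tau$-derivative of the integrand is the variance of a bounded quantity, so Riemann sums converge uniformly. Thus $Q$ is approximated by a continuous function of inner products between $q$ and the outputs of finitely many heads.

#### Fixed depth

Assume that $t$ blocks approximate any finite list of elements of $\mathcal M_t$. The next attention layer writes all required head outputs into fresh channels. By Eq. (12), an element of $\mathcal M_{t+1}$ is then approximated by a finite sum of terms $\psi(\sigma)\,b$. Here $\psi$ is continuous, $\sigma$ is a list of scalar parts of products of two channels, and $b$ is a linear layer applied to such a product.

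The GP layer supplies all these products and the constant 1. We split $b$ into its scalar part and the rest. If $b$ has no scalar part and $\lambda$ is affine in $\sigma$, then

$$\text{Act}(\lambda+b)-\text{Act}(\lambda)=\text{GELU}(\lambda)\,b .\tag{13}$$

If $b$ is a scalar, we append it to $\sigma$ and use $\text{Act}(\lambda)=\lambda\,\text{GELU}(\lambda)$.

For any continuous non-polynomial function $h$, the span of $h(\lambda)$ over affine $\lambda$ is dense in the continuous functions on a compact set [25]. This applies to both GELU and $\lambda\,\text{GELU}(\lambda)$. A single MLP therefore approximates the whole sum, which completes the induction.

#### Fixed width

We now use channels as registers. Either half of a block can be switched off by setting its output weights to zero. One head adds $\text{Att}(\tau q,k,v)$ to a register.

An MLP with three hidden channels adds to a register any multivector $b$ that is a sum of linear layers applied to at most two products of registers. For the non-scalar part of $b$ we use Eq. (13) with $\lambda=1$. For the scalar part we use the difference quotient $[\text{Act}(1+\delta b)-\text{Act}(1)]/\delta$, since $\lambda\,\text{GELU}(\lambda)$ has nonzero slope at 1. In particular, we can clear a register or overwrite it with a product.

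Suppose that any element of $\mathcal M_t$ can be added to a target register, to any accuracy, using $r_t$ scratch registers that start and end at zero. Clearly $r_0=0$. An element of $\mathcal M_{t+1}$ is approximated by a sum of terms

$$\prod_j\langle a_jb_j\rangle_0\;\text{Linear}(ab),\qquad a,b,a_j,b_j\in\mathcal N_t .$$

We add these terms one at a time, with one register for the running scalar product and two for the current factors. Each factor is approximately an element of $\mathcal M_t$ plus a sum of messages, which we also add one at a time.

For each message we load $q,k,v$ into three more registers, using the $r_t$ scratch registers. We then reuse two scratch registers, one for the head output and one for the running product

$$\prod_{j=1}^{J}\Big(1+\frac1J\big\langle q,\text{Att}(jq/J,k,k)\big\rangle\Big).$$

By Eq. (12), this tends to $Q$ uniformly as $J\to\infty$. Multiplying it by $\text{Att}(q,k,v)$ gives the message.

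Hence $r_{t+1}=6+\max(r_t,2)$, and $r_5=32$. Together with the $n_s+2$ inputs and one target register, this makes $n_s+35$ channels. ∎
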